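# New Lie Primitive Finite Subgroups of $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite subgroup of a simple algebraic group is *Lie primitive* if no proper closed subgroup of positive dimension contains it. We prove that $E_8(\mathbb C)$ has Lie primitive subgroups isomorphic to $L_2(16)$, $L_2(25)$ and $L_3(3)$, and none isomorphic to $L_2(8)$. Each of the three groups remains Lie primitive in all but two characteristics, and yields new maximal subgroups of the finite groups $E_8(q)$. We construct them by deforming subgroups of $D_8$ and $F_4$ which exist in one particular characteristic. The same method shows that every cross-characteristic Lie primitive subgroup $L_2(q)$ of $E_8$ lifts to characteristic zero.

## 1. Introduction and Results

Let $G$ be a simple algebraic group of type $E_8$ over an algebraically closed field of characteristic $p\ge 0$. The subgroups of $G$ of positive dimension are governed by the classification of Liebeck and Seitz [LS04]. The main obstacle to describing the finite subgroups of $G$, and the maximal subgroups of $E_8(q)$, is therefore to find the Lie primitive ones. By a theorem of Borovik [Bor], the essential case is that of almost simple groups.

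A simple subgroup is *non-generic* if it is not of Lie type in characteristic $p$. The non-generic simple groups which embed in $G$ are listed in [LS99], completing a programme begun by Cohen and Griess [CG]. In characteristic zero, every embedding of
$$L_2(31),\ L_2(32),\ L_2(41),\ L_2(49),\ L_2(61),\ L_3(5),\ {}^2B_2(8)$$
is Lie primitive. Most of these were constructed by Cohen, Griess, Lisser, Ryba and Serre [CGL, GR1, GR2, GR3, Ser].

The other groups on the list have embeddings into proper subgroups, and the question is whether they also have Lie primitive ones. Litterick [Lit] showed that many do not, and recorded the undecided groups in [Lit, Corollary 3(iii)]. Craven has since settled the corresponding problem for $F_4$ and $E_6$, and most of it for $E_7$ [Cr3, Cr4]. Here we decide four of the groups left open for $E_8$.

### Lie Primitivity

**Theorem 1.** *If $H$ and $p$ are as in Table 1, then $G$ has a Lie primitive subgroup isomorphic to $H$. When $p=0$, it can be chosen to have the stated character on $L(G)$, and for $H=L_2(16)$ there are at least two conjugacy classes of such subgroups.*

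**Table 1.** New Lie primitive subgroups of $E_8$.

| $H$ | $p$ | Character on $L(G)$ when $p=0$ |
|---|---|---|
| $L_2(16)$ | $p\ne 2,17$ | the four $17_\theta$ with $\theta$ faithful, plus twelve constituents of degree $15$ |
| $L_2(25)$ | $p\neq 3,5$ | the six characters of degree $24$, plus twice each of the two $26_\theta$ with $\theta$ faithful |
| $L_3(3)$ | $p\ne 3,13$ | $13+26_a+2(26_b+26_b^*)+27+2\cdot 39$ |

To our knowledge, no Lie primitive embedding of any of these groups into $E_8(\mathbb C)$ appears in the literature. The fourth group behaves differently.

**Theorem 2.** *If $p\ne2$, then $G$ has no Lie primitive subgroup isomorphic to $L_2(8)$.*

Together with [LS99] and the exclusion of $L_2(27)$ in [Lit, Theorem 1], this gives the following.

**Corollary 3.** *Let $q\ne4,9$ be a prime power which is not prime. Then $L_2(q)$ occurs as a Lie primitive subgroup of $E_8(\mathbb C)$ if and only if $q\in\{16,25,32,49\}$.*

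### Lifting to Characteristic Zero

Serre [Ser] obtained subgroups $L_2(r)$ of complex Lie groups by lifting from characteristic $r$. We lift instead from a cross characteristic, where obstructions are usually present. What matters is that they do not outnumber the parameters.

**Theorem 4.** *Let $p>0$ and let $q\ge4$ be a prime power coprime to $p$. Every Lie primitive subgroup $L_2(q)$ of $G$ is the reduction modulo $p$ of a Lie primitive subgroup $L_2(q)$ of $E_8(\mathbb C)$. The number of conjugacy classes of such subgroups in $G$ is at most the number in $E_8(\mathbb C)$.*

When $p$ does not divide the group order, this is contained in Larsen's correspondence [GR1, Appendix]. The new cases are those where it does.

For $q=41,49,61$, the group $E_8(\mathbb C)$ has respectively three, two and one classes of subgroups $L_2(q)$ [GR2, CGL]. In every cross characteristic such subgroups exist and are Lie primitive [LS99]. Hence:

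**Corollary 5.** *If $p\ne61$, then $G$ has a unique class of subgroups $L_2(61)$. If $p\neq7$ it has at most two classes of subgroups $L_2(49)$, and if $p\ne41$ at most three classes of subgroups $L_2(41)$.*

### Application: Finite Groups of Lie Type

**Theorem 6.** *Let $H$ be $L_2(16)$, $L_2(25)$ or $L_3(3)$, and let $p$ be a prime not dividing $|H|$. Then for some power $q$ of $p$, the group $E_8(q)$ has a maximal subgroup with socle $H$. For a set of primes $p$ of positive density, one can take $q=p$.*

### Layout

Section 2 collects the results we quote. Section 3 gives the lifting criterion and proves Theorem 4. Section 4 constructs the three embeddings, and Section 5 shows that they are Lie primitive. Sections 6 and 7 prove Theorems 2 and 6. No new machine computation is involved, although some of the quoted results depend on one.

### Notation

The Lie algebra of $G$ is $L(G)$, a self-dual module in every characteristic. A subgroup is *$G$-irreducible* if it lies in no proper parabolic subgroup. It is *$G$-completely reducible* if it lies in a Levi factor of every parabolic subgroup containing it.

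Modules and characters are named by their dimensions. For $L_2(q)$, we write $(q+1)_\theta$ for the principal series character attached to a character $\theta$ of the split torus, taken up to inversion. Character tables, indicators and decomposition numbers are from [Atl, MAtl] and [Lit, Appendix A].

There are only finitely many classes of maximal subgroups of positive dimension, and of $G$-irreducible homomorphisms from a given finite group [LS04, Mar]. So nothing is lost by taking the ground field to be $\overline{\mathbb F}_p$ or $\mathbb C$.

## 2. Background

### 2.1. Subgroups of positive dimension

**Theorem 2.1** ([LS04], as corrected in [CST]). *Let $M$ be maximal among proper closed subgroups of $G$ of positive dimension. Then $M^\circ$ is one of the following:*

- *a parabolic subgroup;*
- *$D_8$, $A_8$, $A_1E_7$, $A_2E_6$, $A_4^2$, $D_4^2$, $A_2^4$, $A_1^8$, or a maximal torus;*
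- *$A_1$, $B_2$, $A_1A_2$, $A_1G_2^2$ or $G_2F_4$;*
- *for $p=3$, a subgroup $\widetilde F_4$ of type $F_4$ acting on $L(G)$ as $V(\lambda_1)\oplus V(\lambda_3)$, with summands of dimensions $52$ and $196$.*

*The order of $M/M^\circ$ has no prime divisor above $7$, and $M/M^\circ$ involves $L_2(8)$ only if $M^\circ$ is a torus.*

A Lie primitive subgroup fixes no nonzero vector of $L(G)$ [Lit, §3.3]. In the other direction, a perfect subgroup with no trivial composition factor on $L(G)$ is $G$-irreducible, because the centre of a Levi factor would contribute such a factor.

**Theorem 2.2** (Craven [Cr2, Theorems 1.1 and 1.2]). *If $p\ge5$ and $S<G$ is a simple group of Lie type in characteristic $p$, not of type $A_1$ or $E_8$, then $N_G(S)$ is not Lie primitive. If $p=3$, then ${}^2G_2(3)'\cong L_2(8)$ is not Lie primitive in $E_8$ or in $F_4$.*

By [Law], semisimple elements of $E_8$ of order $2$, $7$, $9$ have centralisers of dimension at least $120$, $36$, $28$ respectively. For elements of order $7$ in $E_7$, the bound is $19$. Semisimple elements of order $3$ have trace $-4$, $5$, $14$ or $77$ on $L(G)$.

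### 2.2. Spin modules

For $p\ne2$, the subgroup $D_8$ is the centraliser of an involution $z$, and
$$L(G)\downarrow D_8=\textstyle\bigwedge^2V\oplus\Delta .$$
Here $V$ is the natural module of $\mathrm{Spin}_{16}$, and $\Delta$ is a half-spin module, on which $z$ acts as $-1$. The following is read off from the weights of a spin module.

**Lemma 2.3.** *Let $g$ be a semisimple element of finite order in a spin group. Let $\delta(g)$ be its Brauer character value on a spin or half-spin module.*

1. *If $1$ and $-1$ are both eigenvalues of $g$ on the natural module, then $\delta(g)=0$.*
2. *Suppose $g$ has odd order, has eigenvalue $1$ with multiplicity $m\ge1$, and has remaining eigenvalues $\eta_i^{\pm2}$ with $\eta_i$ of odd order. Then $\delta(g)=2^{\lfloor (m-1)/2\rfloor}\prod_i(\eta_i+\eta_i^{-1})$.*

## 3. Lifting Homomorphisms

Let $p>0$, let $k=\overline{\mathbb F}_p$ and $\mathcal O=W(k)$, and let $\mathcal G$ be the Chevalley group scheme of type $E_8$ over $\mathcal O$. Identify an algebraic closure of the fraction field of $\mathcal O$ with $\mathbb C$.

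Let $\Gamma$ be a finite group. A *lift* of $\bar\rho:\Gamma\to G$ is a homomorphism $\rho:\Gamma\to\mathcal G(\mathcal O')$ reducing to $\bar\rho$, where $\mathcal O'$ is the ring of integers in some finite extension. Let $\pi$ denote a uniformiser of $\mathcal O'$. We write $C(\rho)$ and $C(\bar\rho)$ for the centralisers of the images, and put $h^i=\dim H^i(\Gamma,L(G))$, with $\Gamma$ acting through $\bar\rho$.

**Lemma 3.1.**

1. *Every homomorphism $\Gamma\to E_8(\mathbb C)$ is conjugate to a lift of a $G$-completely reducible homomorphism.*
2. *Let $\rho$ lift a $G$-irreducible $\bar\rho$. If $g\in E_8(\mathbb C)$ and $g\rho g^{-1}$ is integral, then $g$ is integral.*
3. *If $\bar\rho(\Gamma)$ is Lie primitive, then so is the image of every lift.*

*Proof.* (1) The homomorphism has an integral conjugate by [Ser, §5]. Let $P(\lambda)$ be a minimal parabolic subgroup containing its reduction, where $\lambda$ is a cocharacter. Conjugating by $\lambda(\pi^{1/N})$ for large $N$ preserves integrality. It replaces the reduction by its projection to the Levi factor, which is $G$-completely reducible.

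(2) Use the Cartan decomposition to write $g=g_1\lambda(\pi)g_2$, with $g_1,g_2$ integral. Then $g_2\rho g_2^{-1}$ stays integral after conjugation by $\lambda(\pi)$, so its reduction lies in $P(\lambda)$. Hence $\lambda=0$.

(3) Suppose $\rho(\Gamma)$ lies in a proper closed subgroup $X$ of positive dimension. The closure of $X$ in $\mathcal G$ is a flat group scheme. Its special fibre has dimension $\dim X$ and contains $\bar\rho(\Gamma)$. ∎

The next result adapts an argument familiar for Galois representations: a deformation ring which has few relations and is finite modulo $p$ must be flat [Bö, dJ].

**Proposition 3.2.** *Suppose that $\bar\rho$ is $G$-irreducible, that $h^0=0$, and that $h^2\le h^1$.*

1. *The homomorphism $\bar\rho$ has a lift.*
2. *For every lift $\rho$, reduction gives an injection $C(\rho)\to C(\bar\rho)$. It is a bijection if $h^1=0$.*
3. *If $c\in C(\bar\rho)$ acts non-trivially on $H^1(\Gamma,L(G))$, then there is a lift $\rho$ for which $c$ is not in the image of $C(\rho)$.*

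*Proof.* Since $h^0=0$, deformations of $\bar\rho$, up to conjugation by the kernel of reduction, are represented by a ring
$$R=\mathcal O[[x_1,\dots,x_{h^1}]]/(f_1,\dots,f_{h^2}),$$
whose tangent space is $H^1(\Gamma,L(G))$ [Maz, Til]. The completed local ring of $\mathrm{Hom}(\Gamma,\mathcal G)$ at $\bar\rho$ is a power series ring over $R$ in $248$ variables.

The $G$-irreducible homomorphisms form an open subset of $\mathrm{Hom}(\Gamma,G)$, and they fall into finitely many conjugacy classes [Mar, Theorem 1.2]. Thus $\mathrm{Hom}(\Gamma,G)$ has dimension at most $248$ at $\bar\rho$, and $R/pR$ is Artinian.

So $p,f_1,\dots,f_{h^2}$ generate an ideal of finite colength in a regular local ring of dimension $h^1+1$. As $h^2\le h^1$, they form a regular sequence. Therefore $R$ is a nonzero free $\mathcal O$-module of finite rank. It has a point in some $\mathcal O'$, which proves (1).

For (2), the elements of $C(\rho)$ are integral by Lemma 3.1(2). If a non-identity element reduced to $1$, its leading term would be a nonzero fixed vector in $L(G)$. This proves injectivity. If $h^1=0$, then $R=\mathcal O$. For any integral preimage $\tilde c$ of $c\in C(\bar\rho)$, the lifts $\rho$ and $\tilde c\rho\tilde c^{-1}$ are then conjugate under the kernel of reduction. This proves surjectivity.

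For (3), note that $\mathrm{Hom}(\Gamma,\mathcal G)$ is smooth in characteristic zero, where $H^2$ vanishes. Hence $R[1/p]$ is reduced, and an element of $R$ is determined by its values at the points $R\to\mathcal O'$. The element $c$ acts non-trivially on the tangent space, hence on $R$, and so it moves one of these points. The corresponding lift has the required property. ∎

**Lemma 3.3.** *If $\Gamma=SL_2(q)$, with $q\geq4$ coprime to $p$, then $h^2=h^1$ for every $\bar\rho$.*

*Proof.* A non-trivial Sylow $p$-subgroup of $\Gamma$ is either generalised quaternion, or cyclic with its normaliser acting through $\{\pm1\}$. In both cases the Tate cohomology of $k\Gamma$-modules has period $4$ [Sw]. Tate duality gives
$$H^2(\Gamma,M)^*\cong\widehat H^{-3}(\Gamma,M^*)\cong H^1(\Gamma,M^*),$$
and $L(G)$ is self-dual. ∎

*Proof of Theorem 4.* A Lie primitive subgroup $L_2(q)$ gives a $G$-irreducible homomorphism $\bar\rho:SL_2(q)\to G$ with $h^0=0$. By Lemma 3.3 and Proposition 3.2, it has a lift. The image of the lift is Lie primitive by Lemma 3.1(3). It therefore has trivial centre, and is isomorphic to $L_2(q)$. If two such images are conjugate, then so are their reductions, by Lemma 3.1(2). ∎

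## 4. Three Embeddings

In each case we find $\bar\rho:H\to G$ with no trivial composition factor on $L(G)$. Such a homomorphism is $G$-irreducible and has $h^0=0$.

### Case: $(H,p)=(L_3(3),13)$

The group $H$ has an irreducible orthogonal module $V$ of dimension $16$ in characteristic $13$. Its Schur multiplier is trivial, so we obtain $\bar\rho:H\to D_8<G$.

Every element of even order has both $1$ and $-1$ as eigenvalues on $V$. Lemma 2.3 then gives the following Brauer characters.

| | $1$ | $2A$ | $3A$ | $3B$ | $4A$ | $6A$ | $8A,8B$ |
|---|---|---|---|---|---|---|---|
| $V$ | $16$ | $0$ | $-2$ | $1$ | $0$ | $0$ | $0$ |
| $\bigwedge^2V$ | $120$ | $-8$ | $3$ | $0$ | $0$ | $1$ | $0$ |
| $\Delta$ | $128$ | $0$ | $2$ | $-4$ | $0$ | $0$ | $0$ |
| $L(G)$ | $248$ | $-8$ | $5$ | $-4$ | $0$ | $1$ | $0$ |

The last row is the reduction of $13+26_a+2(26_b+26_b^*)+27+2\cdot39$. All these constituents except $27$ have defect zero. The principal block has decomposition numbers
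$$12=1+11,\qquad 27=11+16,$$
and its four characters of degree $16$ remain irreducible. Since $L(G)$, $11$ and $16$ are self-dual, $L(G)$ is the direct sum of $11$, $16$ and a projective module.

The projective cover of the trivial module $k$ is the permutation module on $13$ points, which is uniserial with factors $1,11,1$. So the syzygy $\Omega k$ has head $11$. The projective cover of $11$ has character $12+27$. Hence $\Omega^2k$ has two composition factors, with socle $11$ and head $16$. It follows that $h^1=h^2=1$.

By Proposition 3.2, $\bar\rho$ has a lift. The only ordinary character of $H$ reducing to $11+16$ is $27$, so the lift has the character in Table 1.

### Case: $(H,p)=(L_2(25),3)$

By [LS99], $H$ embeds in $F_4(k)$. By [Lit, §6.1], it has two composition factors $26$ on $V(\lambda_1)$, and acts on the $25$-dimensional module $V(\lambda_4)$ as the Steinberg module. Let $\bar\rho$ be the resulting embedding $H\to\widetilde F_4<G$.

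The $F_4$-module $\bigwedge^2V(\lambda_4)$ has composition factors $V(\lambda_3),V(\lambda_1),V(\lambda_1)$ [Cr1, Chapter 2]. So $L(G)=\bigwedge^2 25-2\cdot26$ as Brauer characters. Let $\Sigma$ be the sum of the six modules of dimension $24$.

| Element order | $1$ | $2$ | $4$ | $5$ | $13$ |
|---|---|---|---|---|---|
| $25$ | $25$ | $1$ | $1$ | $0$ | $-1$ |
| $\bigwedge^225$ | $300$ | $-12$ | $0$ | $0$ | $1$ |
| $\Sigma$ | $144$ | $0$ | $0$ | $-6$ | $1$ |
| $26$ | $26$ | $-2$ | $0$ | $1$ | $0$ |

Thus $L(G)=\Sigma+4\cdot26$. By Lemma 3.3 and Proposition 3.2, the homomorphism $SL_2(25)\to G$ has a lift. The centre of $SL_2(25)$ has order prime to $3$ and trivial reduction, so the lift factors through $H$.

Its character is $\Sigma$ plus four characters $26_\theta$, where $\theta$ has order $4$ or $12$. Let $m$ be the multiplicity of the one with $\theta$ of order $4$.

A Sylow $5$-subgroup $U$ of $H$ has an $8$-dimensional fixed space on the Lie algebra, and the split torus of $H$ acts there by the characters $\theta^{\pm1}$ which occur. Since $U$ is generated by two commuting semisimple elements of a simply connected group, it lies in a maximal torus. The fixed space is therefore a Cartan subalgebra, on which the split torus acts through the Weyl group, with rational character.

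Hence the two $26_\theta$ with $\theta$ of order $12$ have equal multiplicity, and $m$ is even. An element of order $3$ has trace $2m-(4-m)\in\{-4,2,8\}$. Only $-4$ is possible, so $m=0$. This is the character in Table 1.

### Case: $(H,p)=(L_2(16),17)$

The permutation module on $17$ points is uniserial with factors $1,15,1$. So $15$ is orthogonal and $H^1(H,15)\ne0$. The Schur multiplier is trivial, and $V=15\perp1$ gives $\bar\rho:H\to D_8<G$. By Lemma 2.3 we have the following values.

| Element order | $1$ | $2$ | $3$ | $5$ | $15$ |
|---|---|---|---|---|---|
| $15$ | $15$ | $-1$ | $0$ | $0$ | $0$ |
| $\bigwedge^2V$ | $120$ | $-8$ | $0$ | $0$ | $0$ |
| $\Delta$ | $128$ | $0$ | $-4$ | $-2$ | $1$ |
| $\sum_{\theta\text{ faithful}}17_\theta$ | $68$ | $4$ | $-4$ | $-2$ | $1$ |

So $\bigwedge^2V$ has eight composition factors $15$. The module $\Delta$ has four factors $15$, together with the four projective modules $17_\theta$.

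In particular, $\Delta$ has a submodule $15$, and the quotient has no fixed vectors. Thus $H^1(H,15)$ embeds in $H^1(H,\Delta)$. It follows that $z$ acts non-trivially on $H^1(H,L(G))$.

We claim that $C(\bar\rho)=\langle z\rangle$. This group is finite, as $h^0=0$. It has no non-trivial unipotent element, by irreducibility and the Borel–Tits theorem.

Let $c\in C(\bar\rho)$ have prime order. Then $C_G(c)$ is connected of maximal rank. Since $H$ has no trivial factor on $L(G)$, the group $C_G(c)$ is semisimple and $H$ projects non-trivially to each simple factor. A non-trivial projective representation of $H$ has degree at least $15$, which forces $C_G(c)=D_8$ and $c^2=1$.

So $C(\bar\rho)$ is a $2$-group. By Schur's lemma applied to $15\perp1$, the centraliser of $H$ in $D_8$ is $\langle z\rangle$. Thus $z$ is self-centralising in this $2$-group, which proves the claim.

Lemma 3.3 and Proposition 3.2(2),(3) now give a lift $\rho$ with $C(\rho)=1$. The trivial and Steinberg characters both have a trivial constituent modulo $17$, so neither occurs in the character of $\rho$. This character is therefore as in Table 1.

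## 5. Proof of Theorem 1

**Lemma 5.1.** *Let $S<G$ be isomorphic to one of the groups in Table 1, with $p$ not its defining characteristic. If $S$ is not Lie primitive, then one of the following holds:*

1. *$S$ lies in a subgroup $D_8$;*
2. *$S$ has the same composition factors on $L(G)$ as an isomorphic subgroup of $D_7$ or $E_7$, and in particular has a trivial one;*
3. *$p=3$ and $S$ lies in a conjugate of $\widetilde F_4$.*

*Proof.* Let $S\le M$, with $M$ as in Theorem 2.1. As $|S|$ is divisible by $13$ or $17$, we have $S\le M^\circ$. If $M$ is parabolic, replace $S$ by its projection to a Levi factor. This does not change the composition factors on $L(G)$.

A non-trivial projective representation of $S$ has degree at least $11$. So $S$ can project non-trivially only to simple factors of type $D_6$, $D_7$, $D_8$, $F_4$, $E_6$ or $E_7$. The result follows, since the factor $F_4$ of $G_2F_4$ lies in $E_6<E_7$. ∎

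Let $\rho:H\to E_8(\mathbb C)$ be the embedding constructed in Section 4, and let $p$ be as in Table 1. If $p=0$, put $S=\rho(H)$. Otherwise let $S$ be the image of any reduction of $\rho$ modulo $p$, which exists by Lemma 3.1(1). We show that $S$ is Lie primitive.

### Case: $H=L_2(25)$

The constituents in Table 1 remain irreducible in every characteristic other than $3$ and $5$. So $S$ has no trivial composition factor on $L(G)$, and only Lemma 5.1(1) can hold.

The non-trivial irreducible modules for $SL_2(25)$ of dimension at most $16$ have dimension $12$ or $13$. Hence $V$ has at least three trivial composition factors. The module $L(D_8)$ has the same composition factors as $\bigwedge^2V$, so it has a trivial one. This is a contradiction.

### Case: $H=L_3(3)$

Here $p\ne3,13$, so the $16$-dimensional irreducible modules are not self-dual. The other non-trivial irreducible modules of dimension at most $16$ have dimension $12$ or $13$. If $p\ne2$, the preceding argument therefore applies unchanged.

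Let $p=2$. We have $13=1+12$, $27=1+26$ and $39=1+12+26$, and the characters of degree $26$ remain irreducible. So $L(G)$ has four trivial composition factors, three of dimension $12$ and eight of dimension $26$.

A subgroup $L_3(3)$ of $D_8$, and in particular of $D_7$, has four trivial factors on $V$. It thus has at least six on $L(G)$, which is too many.

The restriction of $L(G)$ to $E_7$ consists of $L(E_7)$, two copies of the $56$-dimensional module, and three trivial factors. With only four trivial factors in all, the $56$-dimensional module could have none. But $56$ is not a sum of $12$s and $26$s. So no case of Lemma 5.1 holds.

### Case: $H=L_2(16)$

For $p\neq2,17$, no constituent in Table 1 lies in the principal block. So $S$ has no trivial composition factor on $L(G)$, and all the $h^i$ vanish. Since $C(\rho)=1$, Proposition 3.2(2) gives $C_G(S)=1$.

This excludes Lemma 5.1(1) and (2). Case (3) is excluded because $F_4$ has no subgroup $L_2(16)$ when $p\ne2$ [LS99].

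It remains to find two classes when $p=0$. The eight characters of degree $15$ are permuted regularly by a cyclic Galois group $\langle\sigma\rangle$ of order $8$, and $\mathrm{Out}(H)$ induces $\langle\sigma^2\rangle$ on them. Extend $\sigma$ to $\mathbb C$. If $\rho(H)$ and $\rho^\sigma(H)$ were conjugate, the multiplicities of these characters would be invariant under an odd power of $\sigma$. They would then be equal, although their sum is $12$. ∎

## 6. Proof of Theorem 2

By Theorem 4 it suffices to treat characteristic zero. Let $H=L_2(8)$, and suppose that $\rho:H\to E_8(\mathbb C)$ has Lie primitive image. We determine its reduction modulo $3$, and then show that every lift of that reduction is centralised by an involution.

Let $d_m$ be the dimension of the centraliser of an element of order $m$ in $\rho(H)$. The group $H$ is partitioned by $63$, $36$ and $28$ cyclic subgroups of orders $2$, $7$ and $9$. Summing the character over these shows that the fixed space of $H$ on the Lie algebra has dimension
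$$\tfrac14\,(d_2+2d_7+2d_9-248).$$
This is zero, so the bounds in §2.1 force $(d_2,d_7,d_9)=(120,36,28)$. In particular, an element of order $7$ has irrational trace, since $248+6t=7\cdot36$ has no integer solution.

### 6.1. The reduction modulo 3

Let $p=3$. By Lemma 3.1, we may assume that $\rho$ lifts a $G$-completely reducible $\bar\rho$, with image $S$.

The irreducible $kH$-modules are $1$, $7$ and three projective modules $9$. An involution has fixed spaces of dimensions $1$, $3$, $5$ on these, and an element of order $7$ has a $1$-dimensional fixed space on each. The values of $d_2$ and $d_7$ then show that $L(G)$ has exactly four trivial composition factors.

**The group $S$ does not lie in $E_7$.** Otherwise, as in Section 5, it has no trivial factor on the $56$-dimensional module. That module then has eight factors $7$. An element of order $7$ has a centraliser in $E_7$ of dimension $36-3-16=17$, contrary to §2.1.

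**The group $S$ lies in $A_8$ or centralises an involution.** By Theorem 2.2, $S$ lies in some $M$ from Theorem 2.1. A non-trivial projective representation of $S$ has degree at least $7$, which leaves the following cases.

- If $M$ is parabolic, then $S$ lies in a Levi factor and centralises a torus.
- If $M^\circ$ is $D_8$, $A_8$, $A_1E_7$, $A_2E_6$, $D_4^2$ or $A_1G_2^2$, the claim is clear.
- If $M^\circ$ is $G_2F_4$ or $\widetilde F_4$, apply Theorem 2.2 to the projection of $S$ to $F_4$. By [LS04], this projection lies in a parabolic subgroup, or in $B_4$, $D_4$ or the factor $G_2$ of $A_1G_2$. In the first case $S$ lies in a parabolic subgroup of $G$. In the others it centralises an involution.
- If $M^\circ$ is a torus with cocharacter lattice $Y$, then $Y/3Y$ is self-dual with factors $7$ and $1$. So $S$ fixes a nonzero vector of $Y/3Y$. Its stabiliser in the Weyl group is the Weyl group of $A_8$, $A_2E_6$, $E_7$ or $D_7$. Thus $S$ lies in one of these subgroups, and the claim follows.

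So $S$ lies in $A_8$ or $D_8$. The natural module has a composition factor $9$, since otherwise the elements of order $7$ would be rational. In $A_8$, this places $S$ in $SO_9$, which is centralised by an involution; so again $S<D_8$.

Seven trivial factors on $V$ would give at least $21$ on $L(G)$. Therefore $V=9\perp7$. Both summands have odd dimension, so the choice of the module $9$ determines $\bar\rho$ up to conjugacy.

### 6.2. Two lifts

Let $7_a$ be the rational character of degree $7$, and $7_b$ an irrational one. By Lemma 2.3, the corresponding spin modules have characters
$$\mathrm{spin}(9)=9'+7_a,\qquad \mathrm{spin}(7_b)=7_b+1, \tag{1}$$
where $9\mapsto9'$ permutes the three characters of degree $9$.

Let $\mu\cong\mu_3$ be the centre of the subgroup scheme $A_8=SL_9/\mu_3$ of $\mathcal G$. Let $z$ be an involution normalising $A_8$, inverting $\mu$ and centralising $SO_9$. The fixed space of $z$ on the Lie algebra is $\bigwedge^29\oplus\bigwedge^39$. Its centraliser is $D_8$, and $SO_9$ acts projectively on $V$ through its spin module.

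By (1) and §6.1, we may take $\bar\rho$ to be the reduction of a homomorphism $\rho_0:H\to SO_9(\mathcal O)$. In $D_8$ this is $9\perp7_a$, and it is centralised by $\mu\rtimes\langle z\rangle$.

A second lift is $\xi=9\perp7_b$. It is centralised by $z$ and is defined over $\mathcal O'=\mathcal O[\zeta_9+\zeta_9^{-1}]$. Normalise the valuation $v$ of $\mathcal O'$ by $v(\pi)=1$, so that $v(3)=3$. An element of order $3$ has trace $5$ under $\rho_0$ and $-4$ under $\xi$.

Let $M_a$ and $M_b$ be the $\mathcal O'H$-lattices affording $7_a$ and $7_b$. The decompositions (1) hold for the spin lattices. For the first, this is because $9'$ is projective. For the second, the self-dual reduction splits as $7\oplus1$, so a primitive fixed vector has unit norm. Hence, under $\xi$,
$$\Delta=(9'\oplus M_a)\otimes(M_b\oplus\mathcal O'). \tag{2}$$

Reduce (2) modulo $\pi$. We have $S^27=1\oplus9_a\oplus9_b\oplus9_c$, and the Brauer tree shows that $H^1(H,7)$ and $\mathrm{Ext}^1_H(7,7)$ are $1$-dimensional. So each of $\bigwedge^27\subset\bigwedge^2V$, $7\otimes7\subset\Delta$ and $7\subset\Delta$ contributes $1$ to $h^1$. The remaining summands are projective and have no fixed vectors. Thus $h^0=1$ and $h^1=3$.

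We also need the bound
$$\operatorname{length}H^2(H,\Delta)\le3. \tag{3}$$
Let $\langle g\rangle$ be a Sylow $3$-subgroup of $H$. It acts on $7$ with a single Jordan block, so for $i=a,b$ there are exact sequences
$$0\to M_i\to\mathcal O'\langle g\rangle\to N_i\to0,\qquad N_i=\mathcal O'[g]/(g^2-c_ig+1).$$
Here $c_a=-1$ and $c_b=\zeta+\zeta^{-1}$, with $\zeta$ a primitive ninth root of unity. Dimension shifting gives
$$H^2(\langle g\rangle,M_a)\cong N_a/(g-1)N_a=\mathcal O'/3,$$
$$H^2(\langle g\rangle,M_a\otimes M_b)\cong\widehat H^0(\langle g\rangle,N_a\otimes N_b)=0.$$
The last group vanishes because $g$ has no fixed vector on $N_a\otimes N_b$. Now (3) follows from (2) by restriction to $\langle g\rangle$.

### 6.3. A transversal slice

Since $h^0=1$, the connected scheme-theoretic centraliser of $\bar\rho$ has Frobenius kernel $\mu$. It therefore centralises $\mu$ and lies in $A_8$. There it equals $\mu$, by Schur's lemma.

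Regard $\mathrm{Hom}(H,\mathcal G)$ as a closed subscheme of the smooth scheme $\mathcal G^{H}$ of all maps $H\to\mathcal G$. The group scheme $\mu\rtimes\langle z\rangle$ is linearly reductive and fixes $\rho_0$. So we can choose a smooth formal subscheme $\mathcal T$ of $\mathcal G^H$ through $\rho_0$ which is stable under this group and complementary to the orbit $\mathcal G/\mu$.

Let $\widehat{\mathcal G}$ be the formal completion of $\mathcal G$ at the identity of the special fibre. As in Luna's slice theorem, conjugation maps $(\widehat{\mathcal G}\times\mathcal T)/\mu$ isomorphically onto the completion of $\mathcal G^H$ at $\bar\rho$. Indeed, both are formally smooth, and the tangent map is bijective. Putting $\mathcal S=\mathcal T\cap\mathrm{Hom}(H,\mathcal G)$, we obtain
$$(\widehat{\mathcal G}\times\mathcal S)/\mu\;\cong\;\mathrm{Hom}(H,\mathcal G)^{\wedge}_{\bar\rho}. \tag{4}$$

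In particular, every lift of $\bar\rho$ is conjugate to a point of $\mathcal S$. Since $z$ inverts $\mu$, a $\mu$-torsor with a compatible action of $z$ has a unique $z$-fixed section. We may therefore take $\xi$ to be a $z$-fixed point of $\mathcal S(\mathcal O')$.

The space of cocycles has dimension $248-h^0+h^1=250$, so the special fibre of $\mathcal S$ has a $2$-dimensional tangent space. If $\mu$ acted trivially on this space, it would centralise $\xi$. Then $\xi$ would lie in $A_8$ and have the same character as $\rho_0$, which is false. As $z$ inverts $\mu$, the weights of $\mu$ on the tangent space are $\pm1$. Hence
$$\mathcal S=\operatorname{Spf}\mathcal O[[x,y]]/I,$$
where $x$ and $y$ have $\mu$-weights $1$ and $-1$ and are interchanged by $z$. The point $\rho_0$ is the origin, and $\xi=(t,t)$ with $t\ne0$ and $v(t)\ge1$.

For $f\in I$, put $\partial f=(\partial_xf-\partial_yf)(\xi)$. Let $e$ be the least value of $v(\partial f)$ as $f$ ranges over $I$.

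**Lemma 6.1.** *We have $e\le5$.*

*Proof.* Let $D=\mathcal O'[1/\pi]/\mathcal O'$. Consider the points of $\mathcal S$ over the square-zero extension $\mathcal O'\oplus D\varepsilon$ which reduce to $\xi$. They form an $\mathcal O'$-module. Its $(-1)$-eigenspace $E$ for $z$ has length $e$.

There is a natural map
$$E\to H^1(H,\Delta\otimes D)\cong H^2(H,\Delta),$$
and the target has length at most $3$, by (3).

An element of the kernel is the conjugate of $\xi$ by some $1+\varepsilon w$, with $w\in \mathrm{Lie}(\mathcal G)\otimes D$. By (4), this conjugating element lies in $\mu$. The possible $w$ therefore form a module isomorphic to the $3$-torsion of $D$, which has length $3$. Those $w$ fixed by $H$ act trivially on $\xi$, and they form a nonzero submodule since $h^0=1$. So the kernel has length at most $2$. ∎

An element of $I$ of weight $0$ which is negated by $z$ has the form $(x^3-y^3)C$, with $C\in\mathcal O[[xy,\,x^3+y^3]]$. Suppose that no such $C$ is a unit. Then always $v(C(\xi))\ge2$, and
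$$\partial\big((x^3-y^3)C\big)=6t^2C(\xi)$$
has valuation at least $5+2v(t)$.

The operator $\partial$ kills $z$-invariant elements. So $v(\partial f)\ge5+2v(t)$ for all $f\in I$ of weight $0$. If $f\in I$ has weight $1$, then $yf$ has weight $0$ and $\partial(yf)=t\,\partial f$. Hence $v(\partial f)\ge5+v(t)\ge6$. The same holds in weight $-1$.

Thus $e\ge6$, contrary to Lemma 6.1. Some $C$ is therefore a unit, and $x^3-y^3\in I$.

So every point of $\mathcal S$ in characteristic zero satisfies $x=\omega y$, with $\omega^3=1$. Such a point is fixed by a $\mu$-conjugate of $z$. Hence $\rho(H)$ centralises an involution, and is not Lie primitive. ∎

## 7. Proof of Theorem 6

Let $S\cong H$ be a Lie primitive subgroup of $G=E_8(\overline{\mathbb F}_p)$, as given by Theorem 1. Note that $p\ge5$. Choose $q$ minimal such that a conjugate of $S$ lies in $E_8(q)$, and replace $S$ by that conjugate. Let $M$ be a maximal subgroup of $E_8(q)$ containing the normaliser of $S$. Then $M$ is Lie primitive.

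By [Bor] and [LS90, Theorem 2], one of the following holds:

- $M$ is a subfield subgroup;
- $M$ is an exotic local subgroup, or has socle $\mathrm{Alt}_5\times\mathrm{Alt}_6$;
- $M$ is almost simple.

The first case contradicts the choice of $q$. In the second, $|M|$ is divisible by neither $13$ nor $17$, which is impossible. So $M$ is almost simple, and its socle $M_0$ contains $S$.

Suppose that $M_0$ is of Lie type in characteristic $p$. It is not $L_2(p^a)$, by Dickson's list of subgroups. By Theorem 2.2 it is therefore of type $E_8$. It is then a subfield subgroup [LS94, Theorem 5.1], which we have excluded.

So $M_0$ is non-generic, of order divisible by $13$ or $17$. By [LS99], it is one of
$$L_2(13),\ L_2(16),\ L_2(17),\ L_2(25),\ L_2(27),\ L_3(3),\ G_2(3),\ {}^3D_4(2),\ {}^2F_4(2)',\ {}^2B_2(8).$$
The groups $L_2(27)$, $G_2(3)$ and ${}^2F_4(2)'$ are not socles of Lie primitive subgroups when $p\ge5$ [Lit, Corollary 6]. The only maximal subgroups of ${}^3D_4(2)$ of order divisible by $13$ are of type $13{:}4$ [Atl], so this group does not contain $S$. By Lagrange's theorem, none of the others contains $S$ properly. Hence $M_0=S$.

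Finally, the embedding $\rho$ of Section 4 can be defined over a number field, and it is integral at almost all primes. For almost all $p$ which split completely in this field, $\rho$ has a reduction in $E_8(p)$. This reduction is Lie primitive by Section 5, so we may take $q=p$. These primes have positive density, by Chebotarev's theorem. ∎

### 7.1. Remark: Scope of the results

Theorem 1 is an existence theorem. We have not determined the exact number of classes, the normalisers, or the least field size $q$ in Theorem 6. We make no claim about Lie primitive subgroups in the characteristics excluded from Table 1.

Among the groups of [Lit, Corollary 3(iii)] for $E_8(\mathbb C)$, we have not treated the alternating groups, the groups $L_2(q)$ with $q$ prime, $U_4(2)$, or ${}^3D_4(2)$. For the last of these, see [CST].
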